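\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PoP}{\mathit{PoP}}
\newcommand{\M}{\mathcal{M}}

\title{The Price of Positivity in Network Pricing Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leader who prices $m$ edges of a network used by $\bar k$ shortest path followers can gain from making some prices negative. Cristi and Schr\"oder proved that for $\bar k\le 2^m$ the largest possible gain is a factor $\Theta(\log(m\bar k))$. We give a short, self-contained proof, which places this factor between $\frac14\log_2(m\bar k)$ and the harmonic number $H_{m\bar k}$. The hardest step of the original proof, the lower bound for one follower, becomes an induction of a few lines: substituting the Braess graph into itself adds one unit of unrestricted profit per level, while the profit with non-negative prices stays at two. The upper bound is a single telescoping sum.
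\end{abstract}

\section{Introduction}

Imagine that you operate two consecutive toll bridges. A driver can avoid either bridge by a cheap detour, but she cannot avoid both. If you want her to stay on your road, the detours keep both tolls low. Now charge her entire budget at each bridge, and refund it once on the road in between. She pays you the same amount on every route, so the detours become useless and you collect everything she is willing to spend.

The refund is a negative price in a Stackelberg network pricing game. Cristi and Schr\"oder~\cite{CS} call the ratio between the best profit with and without negative prices the \emph{price of positivity}. Their main theorem says that its worst case is $\Theta(\log(m\bar k))$ for $m$ priceable edges and $\bar k\le 2^m$ followers. We give a simpler proof, whose central step repeats the two-bridge argument inside each bridge.

\subsection{Contribution}

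Theorem~\ref{thm:main} is the theorem of~\cite{CS}, with explicit constants and for every admissible pair $(m,\bar k)$. As in~\cite{CS}, it follows from one upper bound and two lower bounds. No outside result is used.

The main simplification is the lower bound for one follower, Theorem~\ref{thm:single}. The proof in~\cite{CS} equips a generalized Braess graph with a recursively defined sequence of costs. It then bounds the profit of each path through two lemmas, a symmetry reduction, a case analysis over dyadic ranges and an iterated shift of indices. We put the recursion into the graph instead. All fixed costs are then $0$ or $1$, paths need no indices, and the induction step is the argument for the four-node Braess graph. The bound obtained is the same.

The upper bound is derived in~\cite{CS} from an approximation theorem of Briest et al.~\cite{BHK}, whose analysis identifies threshold prices with the vertices of a convex hull. Theorem~\ref{thm:upper} gets the same bound, for all followers at once, by summing one inequality along a fixed list of prices. For the lower bound with many followers, Theorem~\ref{thm:many} keeps the path network of~\cite{CS}. A small change in the reservation values covers every $\bar k$ and avoids the need to describe optimal non-negative prices.

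\subsection{Related literature}

Labb\'e et al.~\cite{LMS} introduced the game and observed that negative prices can help. Balcan et al.~\cite{BBCH} studied the gain from pricing below cost when customers are single-minded. The closest work is that of Cristi and Schr\"oder~\cite{CS}; our comparisons and theorem numbers refer to its arXiv version. Besides the statement and its division into three parts, we take from it the alternating prices $\pm R$ and the path with geometrically decreasing fares.

The idea of bounding the followers' surplus by a logarithmic multiple of the profit of one uniform price is due to Balcan et al.~\cite{BBM} and Briest et al.~\cite{BHK}, and was extended by B\"ohnlein et al.~\cite{BKS}. Our upper bound is a compressed form of their argument.

Roch et al.~\cite{RSM} gave a $(\frac12\log_2m+1)$-approximation for one follower, together with instances that have a logarithmic gap between the surplus and the best profit with non-negative prices. Those instances are also built recursively from two smaller networks, so this way of producing a gap is theirs. Here we also need negative prices to collect the surplus, which is why a priceable edge joins the two halves at every level. Nested Braess graphs have appeared in selfish routing as well, see Lianeas et al.~\cite{LNS}.

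\section{Model}

A game $\M$ consists of a directed multigraph $G=(V,E)$ with fixed costs $c_e\ge0$, a set $E_p\subseteq E$ of $m\geq 1$ \emph{priceable} edges, and followers $k=1,\dots,\bar k$. Follower $k$ has a source $s^k$, a sink $t^k$ and a reservation value $R^k\ge0$. Paths are simple, and every edge lies on some $s^k$-$t^k$ path.

The leader announces prices $p\in\mathbb{R}^{E_p}$. The \emph{fixed cost} and the \emph{payment} of a path $P$ are
\[
c(P)=\sum_{e\in P}c_e\qquad\text{and}\qquad p(P)=\sum_{e\in P\cap E_p}p_e,
\]
and its \emph{total cost} is $c(P)+p(P)$. Follower $k$ takes a shortest $s^k$-$t^k$ path with respect to total cost if that cost is at most $R^k$, and otherwise stays at home. Ties between paths are resolved in the leader's favor. We regard staying at home as an option with fixed cost $R^k$ and no priceable edge, so that every follower picks a cheapest option.

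The profit $\pi(p)$ is the sum of the followers' payments. Let $\pi^*$ be its supremum over all $p$, and $\pi^*_+$ its supremum over $p\ge0$. Both lie between $0$ and $\sum_kR^k$. The price of positivity is
\[
\PoP(\M)=\pi^*/\pi^*_+ .
\]
If $\pi_+^*=0$, then $\pi^*=0$ by Theorem~\ref{thm:upper}, and we set $\PoP(\M)=1$.

\section{Optimal Profit}

Let $\mathcal{F}(m,\bar k)$ be the set of games with $m$ priceable edges and $\bar k$ followers, and write $H_N=\sum_{j=1}^N1/j\le1+\ln N$.

\begin{theorem}\label{thm:main}
For all $m\ge1$ and $1\le\bar k\le2^m$,
\[
\tfrac14\log_2(m\bar k)\;\le\;\sup_{\M\in\mathcal{F}(m,\bar k)}\PoP(\M)\;\le\;H_{m\bar k}.
\]
In particular, the supremum is $\Theta(\log(m\bar k))$ for $m\bar k\ge2$.
\end{theorem}

We first work out the two bridges of the introduction. This is Example~3.2 of~\cite{CS}, where it is traced back to~\cite{LMS}.

\begin{example}\label{ex:braess}
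In Figure~\ref{fig:braess}, read each box as one priceable edge, and let one follower travel from $s$ to $t$ with reservation value $3$. Suppose that prices are non-negative. If she uses $(u,v)$, she spends at most $1$ from $s$ to $v$ and at most $1$ from $u$ to $t$. If she does not, she spends one of her three units on a fixed cost. In both cases the leader earns at most $2$. Under the prices $3,-3,3$, every path has payment $3$, and he earns $3$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,thick,
  vertex/.style={circle,draw,minimum size=20pt},
  block/.style={rectangle,draw,fill=white,inner sep=5pt}]
\node[vertex] (s) at (0,0) {$s$};
\node[vertex] (u) at (3.6,0) {$u$};
\node[vertex] (v) at (6,0) {$v$};
\node[vertex] (t) at (9.6,0) {$t$};
\draw[ultra thick] (s) -- node[block,thick] {$G_{n-1}$} (u);
\draw[ultra thick] (u) -- node[above] {$p_{uv}$} (v);
\draw[ultra thick] (v) -- node[block,thick] {$G_{n-1}$} (t);
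\draw (s) to[bend left=40] node[above] {$1$} (v);
\draw (u) to[bend right=40] node[below] {$1$} (t);
\end{tikzpicture}
\caption{The network $G_n$. Priceable edges have fixed cost $0$, and $G_1$ is the Braess graph.}
\label{fig:braess}
\end{figure}

We prove the upper bound, then the two lower bounds, and finally combine them.

\begin{theorem}\label{thm:upper}
Every game in $\mathcal{F}(m,\bar k)$ satisfies $\pi^*\le H_{m\bar k}\cdot\pi_+^*$.
\end{theorem}

\begin{proof}
Let $N=m\bar k$ and fix any $B>\pi_+^*$. When all priceable edges have the same price $x\ge0$, let $C(x)$ be the sum of the followers' total costs, and let $d(x)\le N$ be the number of priceable edges they use, counted with multiplicity. If the price moves from $x$ to $y$, the followers can keep their choices, so
\[
C(y)-C(x)\le(y-x)\,d(x).
\]
The profit $x\,d(x)$ is less than $B$, so $d(B/j)\le j-1$ for every integer $j\ge1$. Therefore
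\[
C\Big(\frac BN\Big)-C(0)\le B
\qquad\text{and}\qquad
C\Big(\frac B{j-1}\Big)-C\Big(\frac Bj\Big)\le\frac Bj\quad\text{for }j=2,\dots,N.
\]
These inequalities add up to $C(B)-C(0)\le B\,H_N$.

Now let $p$ be any price vector. Since $d(B)=0$, the options chosen at the uniform price $B$ cost the same under $p$. Hence the followers spend at most $C(B)$ in total under $p$. At least $C(0)$ of this goes to fixed costs, so $\pi(p)\le C(B)-C(0)\le B\,H_N$. Let $B$ decrease to $\pi_+^*$.
\end{proof}

The next theorem iterates Example~\ref{ex:braess}.

\begin{theorem}\label{thm:single}
For every $n\ge0$, there is a game $\M$ with $2^{n+1}-1$ priceable edges and one follower such that $\PoP(\M)\ge(n+2)/2$.
\end{theorem}

\begin{proof}
All priceable edges have fixed cost $0$. Let $G_0$ be a single priceable edge, which we call a \emph{bridge}. To form $G_n$, take a copy of $G_{n-1}$ from $s$ to $u$ and a disjoint copy from $v$ to $t$. Add a priceable edge $(u,v)$, and add unpriceable edges $(s,v)$ and $(u,t)$ of fixed cost $1$; see Figure~\ref{fig:braess}. The network $G_n$ is acyclic, and its $2^{n+1}-1$ priceable edges form an $s$-$t$ path of fixed cost $0$. For $n\ge1$, every $s$-$t$ path consists of either
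\begin{enumerate}
\item[(a)] a path through each of the two copies, joined by $(u,v)$, or
\item[(b)] a path through one copy and one edge of fixed cost $1$.
\end{enumerate}
The follower travels from $s$ to $t$ and has reservation value $R=n+2$.

Give every bridge the price $R$ and every other priceable edge the price $-R$. By induction over the levels, every path through a copy of $G_0,G_1,\dots,G_n$ has payment $R$: it is $R-R+R$ in case~(a) and $R$ in case~(b). The follower therefore takes the path of fixed cost $0$, and $\pi^*\ge n+2$.

For non-negative prices $p$, we show by induction on $n$ that
\begin{equation}\label{eq:claim}
\text{every shortest $s$-$t$ path $P$ of $G_n$ satisfies }\ p(P)\le2\ \text{ or }\ c(P)\ge n.
\end{equation}
This is trivial for $n=0$. In case~(a), the part of $P$ from $s$ to $v$ has total cost at most $1$, since the edge $(s,v)$ could replace it. The same holds for the part from $u$ to $t$. These parts cover $P$ and share only $(u,v)$, so $p(P)\le 1+1-p_{uv}\le2$. In case~(b), the part $P'$ of $P$ inside the copy of $G_{n-1}$ is a shortest path through that copy. As $p(P)=p(P')$ and $c(P)=c(P')+1$, the claim for $P'$ gives the claim for $P$.

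The follower only takes $P$ if $c(P)+p(P)\le n+2$, so under either alternative in~\eqref{eq:claim} she pays at most $2$. Thus $\pi_+^*\le2$.
\end{proof}

\begin{remark}
The ratio is exactly $(n+2)/2$. Indeed, $\pi^*\le R$, and the leader earns $2$ by pricing the first bridge at $2$ and all other priceable edges above $R$. Taking $n=2q-2$ gives ratio $q$ with $2^{2q-1}-1$ priceable edges, which is Theorem~3.4 of~\cite{CS}. The two instances are closely related. The distances from $s$ to the successive bridges along unpriceable edges are $0,1,1,2,1,2,2,3,\dots$, and this is the pattern of costs that~\cite{CS} prescribes edge by edge.
\end{remark}

With many followers, the network can be a path.

\begin{theorem}\label{thm:many}
For every $\bar k\ge2$, there is a game $\M$ with $r=\lceil\log_2\bar k\rceil$ priceable edges and $\bar k$ followers such that $\PoP(\M)\ge r/2$.
\end{theorem}

\begin{proof}
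Take a path $v_0,v_1,\dots,v_r$ of priceable edges with fixed cost $0$. Follower $k$ has reservation value $1/k$ and travels from $v_0$ to $v_i$, where $i$ is the least positive integer with $k\le2^i$.

Suppose that prices are non-negative, and let $k$ be the largest index of a follower who travels, if there is one. Her path contains the path of every other traveler. So at most $k$ followers pay at most $1/k$ each, and $\pi_+^*\le1$.

Now price the edges at $\frac12,-\frac14,-\frac18,\dots$, so that reaching $v_i$ costs $2^{-i}$. Then everybody travels. Follower $1$ pays $\frac12$, and for each $i=1,\dots,r-1$ the followers with $2^{i-1}<k\le2^i$ together pay another $\frac12$. Thus $\pi^*\ge r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. If $m\ge\bar k$, apply Theorem~\ref{thm:single} with the largest $n$ such that $2^{n+1}-1\le m$; then $n+2>\log_2m$. If $\bar k>m$, apply Theorem~\ref{thm:many}; then $r\le m$ because $\bar k\le2^m$. In both cases we get a game with at most $m$ priceable edges, at most $\bar k$ followers, and
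\[
\PoP(\M)\ge\tfrac12\log_2\max\{m,\bar k\}\ge\tfrac14\log_2(m\bar k).
\]
To reach exactly $m$ priceable edges, subdivide one of them into several; only the sum of their prices matters. To reach exactly $\bar k$ followers, place each additional follower on a separate unpriceable edge. Neither step changes $\pi^*$ or $\pi_+^*$.
\end{proof}

\section{Discussion}

Each lower bound uses the sign restriction exactly once. With one follower, it lets two overlapping detours bound the payment of the whole path. With many followers, it prevents a longer trip from being cheaper than a shorter one. The upper bound uses no property of paths, so it holds for arbitrary families of feasible sets.

The assumption $\bar k\le2^m$ is needed only to fit the path of Theorem~\ref{thm:many} into $m$ edges. Cristi and Schr\"oder~\cite{CS} ask whether the price of positivity can grow faster than linearly in $m$ when the number of followers is unrestricted. That range lies outside their main theorem, and the arguments above do not decide it.

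\end{document}
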